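\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ler}{\mathscr{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Dissipative Statistical Euler Solutions]{Dissipative Statistical Solutions of the Euler Equations and the Second Law for Landau--Lifshitz Fluctuating Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

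\begin{document}

\begin{abstract}
Eyink and Peng proved that the Landau--Lifshitz--Navier--Stokes equations have infinite Reynolds number limits carried by weak Euler solutions, assuming a uniform Besov bound. They conjectured that these solutions are locally dissipative. We construct the limit with no regularity hypothesis, and show that its realizations are measure-valued Euler solutions obeying the energy inequality. A condition on the inertial range alone makes them weak solutions. For thermalized data in dimensions $2\le d\le5$ this covers all physical cutoffs, including those for which we show the Besov bound to be false. We also prove, without regularity hypothesis and in an explicit range of cutoffs, a local second law: asymptotically, viscous dissipation cannot fall below the thermal energy input in any region. The conjecture follows for smooth cutoffs whenever the Besov bound is of order at least three. For the sharp cutoff it follows, above a small Besov exponent, if the spectrum does not pile up on the last Fourier shells.
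\end{abstract}

\maketitle

\section{Introduction}

The shell-model simulations of Bandak et al.\ \cite{BMEG} indicate that thermal noise leaves the large scales of a turbulent flow random even as $Re\to\infty$. To read this \emph{spontaneous stochasticity} as a property of the Euler equations, one must know that the limit exists and what its realizations solve. Eyink \& Peng \cite{EP} took up this question for the Landau--Lifshitz equations with viscosity $\nu=1/Re$ and wavenumber cutoff $\Lambda\sim\nu^{-\alpha}$, $3/4\le\alpha\le1$. They assumed
\begin{equation}\label{besov}
\sup_\nu\,\mathbb{E}\,\|u^\nu\|^2_{L^r(0,T;B^\sigma_{p,\infty})}<\infty,\qquad 2<p,r<\infty,\quad 0<\sigma<1,
\end{equation}
and proved subsequential convergence to a space-time statistical Euler solution in the sense of Vishik \& Fursikov \cite{VF}. They obtained no energy inequality, and conjectured \cite[Remark 3]{EP} that the realizations are locally dissipative in the sense of Duchon \& Robert \cite{DR}.

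Without noise, the energy estimate gives admissible measure-valued limits \cite{DM,BDS}. These are weak solutions under spectral or inertial-range hypotheses \cite{CG,CV,DN,FMW}. Measure-valued limits are also known for a fixed noise of finite trace; see Breit \& Moyo \cite{BM} and Gess \& Lasarzik \cite{GL}. Large deviations of the Landau--Lifshitz equations at fixed viscosity are studied in \cite{GHW}. The obstacle in the present limit is that thermal noise injects energy at a rate of order $\nu^{(d+2)(3/4-\alpha)}$. This rate never vanishes, and it diverges when $\alpha>3/4$. One has to show that viscosity removes what the noise puts in, in almost every realization and in every region of space. We do so by estimating entropy rather than energy.

\medskip
{\it Theorem Statement.} Let $\T$, $d\ge2$, carry normalized Lebesgue measure, and let $\|\cdot\|$ be the $L^2$ norm. Let $\cH$ be the space of real, mean-zero, divergence-free $L^2$ fields and $\Ler$ the orthogonal projection onto it. Let $\pi_K$ be the projection on wavenumbers $|k|_\infty<K$. Put $H=\pi_\Lambda\cH$, $N=\dim H\asymp\Lambda^d$ and $A=-\Delta|_H$. We study the solution $u=u^\nu$ of
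\begin{equation}\label{llns}
du=[-\nu Au+B(u)+\pi_\Lambda f]\,dt+\sqrt{2\nu\theta}\,A^{1/2}dW,\qquad B(u)=-\Ler J\dv(Ju\otimes Ju),
\end{equation}
where $W$ is a standard Brownian motion in $H$, and
\[
\theta=\theta_\eta\,\nu^{(3d+2)/4}\quad(\theta_\eta>0\text{ fixed}),\qquad \mathbb{N}\ni\Lambda\asymp\nu^{-\alpha},\qquad 3/4\le\alpha\le1 .
\]
The cutoff is \emph{sharp} if $J=\pi_\Lambda$. It is \emph{smooth} if $J=\chi(D/\Lambda)$, where $\chi\in C_c^\infty((-1,1)^d;[0,1])$ equals $1$ near $0$ and is invariant under signed permutations of the coordinates.

The Gibbs measure $G$ is the centered Gaussian on $H$ with covariance $\theta I$. Let $u_0$ have law $\mu$ on $\cH$. The data are \emph{cold} if $u(0)=\pi_\Lambda u_0$, and \emph{thermalized} if $u(0)=\pi_\Lambda u_0+g_{\rm th}$ with $g_{\rm th}\sim G$. Here $u_0,g_{\rm th},W$ are independent. The model of \cite{EP} is, in law, the case of sharp cutoff, cold data and $\theta_\eta=1/2$. Indeed, their random stress tested against $\varphi\in H$ has variance $\nu^{3(d+2)/4}\,t\,\|\nabla\varphi\|^2$, and the gradient part of a force is absorbed in the pressure.

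Three exponents will appear:
\[
\alpha_1=\frac34+\frac1{4(d-1)}\ \le\ \alpha_2=\frac34+\frac1{2d}\ <\ \alpha_3=\frac34+\frac1{d-2},
\]
with $\alpha_3=\infty$ for $d=2$. Below them, respectively, the quantities $\theta\Lambda^{d-1}/\nu$, $\theta\Lambda^d$ and $\theta\Lambda^{d-2}/\nu$ vanish like a power of $\nu$. For $d=3$ the exponents are $7/8$, $11/12$ and $7/4$.

Fix any $\beta\in(1/2,3/4)$ and let $\bar u^\nu=\pi_Ku^\nu$ with $K=\nu^{-\beta}$. Let $\mathcal X=C([0,T];H^{-d-3})$. Let $\mathcal M$ be the cone of positive semidefinite matrix measures on $[0,T]\times\T$, with the weak topology. Finally, put
\[
q^\nu=\nu|\nabla u^\nu|^2-\nu\theta\tr A,\qquad \pi^{(m)}=\pi_{\Lambda+m}-\pi_{\Lambda-m}.
\]
Thus $q^\nu$ is the viscous dissipation minus the thermal input, and $\pi^{(m)}$ selects the shells adjacent to the cutoff.

\begin{theorem}\label{main}
Let $f\in L^2(0,T;\cH)$ and let $\mu$ be any Borel probability measure on $\cH$. Let the cutoff be sharp or smooth. Suppose that the data are cold and $\alpha<\alpha_2$, or thermalized and $\alpha<\alpha_3$.

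\smallskip\noindent
{\rm(i)} Every sequence $\nu\to0$ has a subsequence along which $(u^\nu,\bar u^\nu\otimes\bar u^\nu)$ converges in law in $\mathcal X\times\mathcal M$. Write the limit as $(u,u\otimes u+\sR)$. Then $u(0)$ has law $\mu$. Almost surely, $u$ is weakly continuous in $\cH$, $\sR=\sR_t\,dt\ge0$ with $\sR_t$ of essentially bounded mass, and
\begin{equation}\label{euler}
\partial_tu+\Ler\dv(u\otimes u+\sR)=f .
\end{equation}

\noindent
{\rm(ii)} Put $\mathcal E(t)=\frac12\|u(t)\|^2+\frac12\tr\sR_t(\T)$ and $\mathcal E(0)=\frac12\|u(0)\|^2$. Almost surely,
\[
\mathcal E(t)\le\mathcal E(s)+\int_s^t\langle f,u\rangle\,dt'\qquad\text{for $s=0$ and a.e.\ $s>0$, and a.e.\ $t>s$.}
\]

\noindent
{\rm(iii)} $\sR=0$ almost surely if and only if, along the subsequence,
\begin{equation}\label{inertial}
\lim_{M\to\infty}\limsup_{\nu\to0}\PP\Big(\int_0^T\|(1-\pi_M)\bar u^\nu\|^2dt>c\Big)=0\qquad\text{for all }c>0 .
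\end{equation}
In that case $u$ is almost surely a weak Euler solution obeying the energy inequality.

\smallskip\noindent
{\rm(iv)} If $\mu=\delta_{u_0}$ and the forced Euler equations have a solution $U\in C^1([0,T]\times\T)$ with $U(0)=u_0$, then $u=U$ and $\sR=0$ almost surely.

\smallskip\noindent
For the last two parts assume also $\alpha<\alpha_1$ if the cutoff is sharp, and $\alpha<\alpha_2$ if it is smooth.

\smallskip\noindent
{\rm(v)} For every strictly positive trigonometric polynomial $\phi(x)$, every $0\le\psi\in C^1[0,T]$ and every $c>0$,
\[
\lim_{\nu\to0}\PP\Big(\iint\psi\phi\,q^\nu\,dx\,dt<-c\Big)=0 .
\]

\noindent
{\rm(vi)} Suppose that the laws of $u^\nu$ are tight on $L^3([0,T]\times\T)$. If the cutoff is sharp, suppose also that for each fixed $m$
\begin{equation}\label{shell}
\Lambda\int_0^T\|\pi^{(m)}u^\nu\|\,\|\pi^{(m)}(u^\nu\otimes u^\nu)\|\,dt\to0\quad\text{in probability.}
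\end{equation}
Then $u$ is almost surely a locally dissipative weak Euler solution. That is, with pressure $\mathsf p(u)=-\Delta^{-1}\dv\dv(u\otimes u)$, for all $0\le\varphi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{lei}
\mathcal D(\varphi):=\int\tfrac12|u(0)|^2\varphi(0)+\iint\Big[\tfrac12|u|^2\partial_t\varphi+\big(\tfrac12|u|^2+\mathsf p(u)\big)u\cdot\nabla\varphi+\varphi\,f\cdot u\Big]\ge0 .
\end{equation}
Moreover $\mathcal D(\psi\phi)$ is the limit in law of $\iint\psi\phi\,q^\nu$, for $\phi,\psi$ as in {\rm(v)} with $\psi(T)=0$.
\end{theorem}

Under the hypothesis of \cite{EP}, the theorem takes the following form.

\begin{corollary}\label{cor}
Assume \eqref{besov}. Then $\alpha<\alpha_2$, and every limit is carried by weak Euler solutions obeying the energy inequality. These solutions are locally dissipative in each of the following cases:
\begin{enumerate}
\item[(a)] the cutoff is smooth and $p,r\ge3$;
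\item[(b)] the cutoff is sharp, $p,r\ge3$, $\sigma>\frac{d-2}{6d-4}$, and \eqref{shell} holds;
\item[(c)] the cutoff is sharp, $p,r\ge4$, $\sigma>\frac16$, and $\mathbb{E}\int_0^T\|\pi^{(m)}u^\nu\|^2dt=o(\Lambda^{2\sigma-2})$ for each $m$.
\end{enumerate}
\end{corollary}

\begin{rem}
Parts (i)--(iii) contain the weak-solution theorem of \cite{EP}, add the energy inequality, and need no bound above the wavenumber $\nu^{-\beta}$. This matters because \eqref{besov} is false for $\alpha\ge\alpha_2$ (Proposition \ref{range}). For $d=3$, the theorem of \cite{EP} is therefore empty when $11/12\le\alpha\le1$, a range that includes the cutoff at the mean free path. With thermalized data, parts (i)--(iv) cover all of $3/4\le\alpha\le1$ for $d\le5$. For $\alpha>\alpha_2$ the thermal energy $\theta N/2$ diverges, and yet the limit has finite energy.
\end{rem}

\begin{rem}
By (iv), thermal noise produces no spontaneous stochasticity while the Euler solution stays $C^1$. Conversely, suppose that $\mu$ is a point mass and the limit is random. Then the Cauchy problem is non-unique among admissible weak solutions under \eqref{inertial}, and among locally dissipative solutions under the hypotheses of (vi).
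\end{rem}

\begin{rem}\label{tyger}
The local energy balance of \eqref{llns} contains a truncation term, given in \eqref{trunc} below, which the balance displayed in \cite[Remark 3]{EP} leaves out. This term is present even without noise. A sharp cutoff can move energy between distant points, as in the ``tygers'' of Ray et al.\ \cite{RFNM}. Condition \eqref{shell} is used only to remove this term. It holds if the time-integrated spectra of $u^\nu$ and $u^\nu\otimes u^\nu$ are $o(1/\Lambda)$ on the last shells. The spectral condition in (c) follows from a Kolmogorov bound $E(k)\lesssim k^{-5/3}$ at the cutoff.
\end{rem}

\begin{rem}
For the sharp cutoff we do not prove the conjecture of \cite{EP} from \eqref{besov} alone. We do not know whether \eqref{shell} can be dropped, or whether (v) holds for that cutoff when $\alpha_1\le\alpha<\alpha_2$. In $d=3$ the latter restriction affects only $\sigma\le1/14$. The restriction $p,r\ge3$ serves to make the cubic flux in \eqref{lei} meaningful. We do not address uniqueness of the limit or the Markov property.
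\end{rem}

\begin{rem}
Controlling fast modes by entropy production goes back to Guo, Papanicolaou \& Varadhan \cite{GPV}; see \cite{QY} for incompressible fluids. The entropy of a subsystem, with a boundary flux as error term, is used for spin systems in \cite{Ho} and in stochastic thermodynamics in \cite{HE}. The main new step here is a bound on that flux for the Euler nonlinearity that needs no regularity of the flow.
\end{rem}

\section{Thermodynamic Background}

This section collects the equilibrium identities, determines when \eqref{besov} can hold, and derives the free-energy estimates. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\nu$. The symbol $O(\nu^\infty)$ means $O(\nu^n)$ for every $n$.

\medskip
{\it Equilibrium.} Let $e$ run over an orthonormal basis of $H$. The matrix $\Gamma=\sum_eJe(x)\otimes Je(x)$ does not depend on $x$, and by cubic symmetry it is a multiple of the identity. Likewise $\sum_e|\nabla e(x)|^2=\sum_e|A^{1/2}e(x)|^2=\tr A$. Hence, for $v\in H$ and every $x$,
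\begin{equation}\label{liouville}
\sum_eJe\cdot\big(Je\cdot\nabla Jv+Jv\cdot\nabla Je\big)=\Gamma:\nabla Jv+\tfrac12Jv\cdot\nabla\tr\Gamma=0 .
\end{equation}
Integrating in $x$ shows that $B$ is a divergence-free vector field on $H$. Also $\langle B(v),v\rangle=0$. So \eqref{llns} has a unique global solution, and $G$ is invariant when $f=0$.

\begin{proposition}\label{range}
For either cutoff, either kind of data and any $\alpha\in[3/4,1]$, the bound \eqref{besov} implies
\[
\alpha\le\frac{3d+2}{4(d+2\sigma)}<\alpha_2 .
\]
\end{proposition}

\begin{proof}
Take $0\le\psi\in C_c^\infty(0,T)$ with $\int\psi=1$. Condition on an event $\{\|u_0\|\le R\}$ of positive probability. It\^o's formula gives
\[
\nu\theta\tr A=\mathbb{E}\int\big(\nu\psi\|\nabla u\|^2-\tfrac12\psi'\|u\|^2-\psi\langle f,u\rangle\big)dt .
\]
On $H$ we have $\|\nabla u\|\lesssim\Lambda^{1-\sigma}\|u\|_{B^\sigma_{2,\infty}}$. Hence $\nu\theta\Lambda^{d+2}\lesssim1+\nu\Lambda^{2-2\sigma}$. If $\alpha>3/4$ the left side diverges, so $\theta\Lambda^{d+2\sigma}\lesssim1$, which is the claim.

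If $\alpha=3/4$ the claim is that $\sigma\le1/3$. Otherwise $\nu\,\mathbb{E}\int\|\nabla u\|^2\to0$, while $\nu\theta\tr A\asymp1$. This contradicts Theorem \ref{main}(v) with $\phi=\psi=1$, whose proof does not use the proposition.
\end{proof}

The exponent is optimal, since the stationary Gibbs process satisfies \eqref{besov} when $\theta\Lambda^{d+2\sigma}\lesssim1$. For $d=3$ it agrees with the growth of the cutoff estimated in \cite[Section 2]{EP} from an empirical model.

\medskip
{\it Conditioning.} Entropy gives inequalities in the mean, and we turn them into pathwise ones by conditioning. Fix $R$. A \emph{conditioning} is a family of events $\Omega_\nu\subset\{\|u_0\|\le R\}$, determined by the data and $W$, with $\inf\PP(\Omega_\nu)>0$ along a sequence $\nu\to0$. From now on $\E$ denotes expectation given $\Omega_\nu$. For real random variables $\Theta_\nu$, the choice $\Omega_\nu=\{\Theta_\nu>c,\ \|u_0\|\le R\}$ shows:
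\begin{equation}\label{principle}
\limsup\E\,\Theta_\nu\le0\text{ for every conditioning}\ \Longrightarrow\ \PP(\Theta_\nu>c,\ \|u_0\|\le R)\to0\text{ for all }c>0 .
\end{equation}

The conditioned measure has relative entropy $\log(1/\PP(\Omega_\nu))$. We apply Girsanov's theorem for measures of finite entropy \cite[Section 2]{Le}, given the initial data. It yields an adapted $h$ such that $\widetilde W=W-\int h\,dt$ is a Brownian motion under the conditioned measure, and
\[
\tfrac12\,\E\int_0^T\|h\|^2dt\le\log(1/\PP(\Omega_\nu))\lesssim1 .
\]

By It\^o's formula, $(\E\sup_t\|u\|^n)^{1/n}\le C_n\nu^{-C}$ for all $n$, with $C=C(d)$. The norms on $H$ that we use differ by factors of at most $\nu^{-C}$. Fix $\eps=\nu^L$ with $L=L(d)$ large. We call a term \emph{negligible} if it is $O(\eps\nu^{-C})$. Let $g_0\sim G$ be independent of everything, and put
\[
X=u+\eps g_0 .
\]
Under the conditioned measure, $du=b\,dt+\sqrt{2\nu\theta}A^{1/2}d\widetilde W$, with
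\begin{equation}\label{drift}
b=-\nu AX+B(X)+\pi_\Lambda f+\sqrt\nu A^{1/2}\varrho,\qquad \E\int_0^T\|\varrho\|^2dt\lesssim\theta .
\end{equation}
Here $\varrho$ is $\sqrt{2\theta}\,h$ plus the negligible error made by replacing $u$ with $X$.

\medskip
{\it Entropy.} If a random vector $Y$ has density $\rho$, its entropy is $S=-\int\rho\log\rho$. We call $-\theta\nabla\log\rho(Y)$ its \emph{score}.

\begin{lemma}\label{entropy}
Let $dU=b\,dt+\Sigma\,d\widetilde W$ in a Euclidean space, with $\Sigma$ constant, $\E\int|b|^2dt<\infty$, and $\sup_t|U|$ having all moments. Let $\xi$ be an independent nondegenerate centered Gaussian vector. Then the entropy $S(t)$ of $U_t+\xi$ is absolutely continuous. If $z$ is the score of $U_t+\xi$, then
\[
\theta\dot S=\E\langle z,b\rangle+\frac1{2\theta}\E|\Sigma^*z|^2 .
\]
\end{lemma}

\begin{proof}
Let $k$ be the density of $\xi$, so that $\rho_t(x)=\E\,k(x-U_t)$. It\^o's formula gives
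\[
\partial_t\rho=-\dv\E[b\,k(x-U)]+\tfrac12\Sigma\Sigma^*:\nabla^2\rho .
\]
Since $\sup_t\E|U_t|^2<\infty$, we have $|\log\rho|\le C(1+|x|^2)$ and $|\nabla\log\rho|\le C(1+|x|)$. The moment assumptions then allow us to multiply by $-(1+\log\rho)$ and integrate by parts.
\end{proof}

Let $Z$ be the score of $X(t)$. Explicitly, $Z=\eps^{-1}\E[g_0\,|\,X]$. For $e\in H$ and smooth $\Psi$ of polynomial growth, integration by parts gives
\begin{equation}\label{stein}
\E[\langle Z,e\rangle\Psi(X)]=\theta\,\E[\partial_e\Psi(X)] .
\end{equation}
Here $\Psi$ may also depend on variables independent of $X$. In particular $\E Z=0$. Define $V=X-Z$ and the free energy
\[
F(t)=\theta\operatorname{Ent}(\operatorname{Law}X(t)\,|\,G)=\tfrac12\E\|X\|^2-\theta S(X)+\tfrac{\theta N}2\log(2\pi\theta),
\]
where $\operatorname{Ent}$ denotes relative entropy.

The next lemma splits the velocity into an exact Gibbs field and a part obeying Leray's bounds. It is a rigorous counterpart of the empirical superposition model of \cite{MTG}, except that the two parts need not be independent.

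\begin{lemma}\label{free}
Under the hypotheses of Theorem \ref{main} and for any conditioning, $X(t)=w(t)+g(t)$, where $g(t)$ has law $G$ and the following hold.
\begin{enumerate}
\item[(a)] $\limsup\sup_tF\le C_R:=R^2+2\|f\|_{L^1L^2}^2$, and $\E\|w\|^2\le2F$.
\item[(b)] $\nu\int\E\|\nabla w\|^2dt\le\nu\int\E\|\nabla V\|^2dt\lesssim1$.
\item[(c)] $\int\E\|\bar u-w\|^2dt\to0$ and $\int\big|F-\frac12\E\|\bar u\|^2\big|\,dt\to0$.
\item[(d)] $F(0)\le\frac12\E\|u_0\|^2+o(1)$ and $\dot F\le\E\langle f,w\rangle+\frac12\E\|\varrho\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It\^o's formula and Lemma \ref{entropy} give
\[
\dot F=\E\langle V,b\rangle+\nu\theta\tr A-\nu\E\|\nabla Z\|^2 .
\]
By \eqref{stein} and \eqref{liouville}, we have $\E\langle Z,AX\rangle=\theta\tr A$ and $\E\langle V,B(X)\rangle=0$. Hence
\begin{equation}\label{Fdot}
\begin{split}
\dot F&=-\nu\E\|\nabla V\|^2+\E\langle f,X\rangle+\sqrt\nu\,\E\langle A^{1/2}V,\varrho\rangle\\
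&\le-\tfrac\nu2\E\|\nabla V\|^2+\E\langle f,X\rangle+\tfrac12\E\|\varrho\|^2 .
\end{split}
\end{equation}

Let $X_i$ be the coordinates of $X$ in a real Fourier basis of $H$. Let $F_i$ be $\theta$ times the mean relative entropy of $\operatorname{Law}(X_i\,|\,X_1,\dots,X_{i-1})$ with respect to $N(0,\theta)$. Then $F=\sum F_i$. Let $g_i$ be the image of $X_i$ under the increasing map that sends this conditional law to $N(0,\theta)$. Then $g\sim G$. Put $w=X-g$.

For a real variable $Y$ with score $z$ and monotone image $\bar Y\sim N(0,\theta)$, the inequalities of Talagrand \cite{Ta} and Gross \cite{Gr} state that
\[
\E(Y-\bar Y)^2\le2\theta\operatorname{Ent}(\operatorname{Law}Y\,|\,N(0,\theta))\le\E(Y-z)^2 .
\]
The score of the conditional law of $X_i$ is $\E[Z_i\,|\,X_1,\dots,X_i]$. Also, its mean entropy is at least that of $\eps g_{0,i}$. Therefore
\begin{equation}\label{modes}
\E w_i^2\le2F_i\le\E V_i^2,\qquad F_i\le\tfrac12\E X_i^2+\theta\log(1/\eps).
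\end{equation}

For cold data, summing the last bound proves the estimate on $F(0)$, since $\theta N\log(1/\eps)\to0$. For thermalized data put $g'=g_{\rm th}+\eps g_0$. The conditional law of $g'$ given $u_0$ has mean relative entropy at most $\log(1/\PP(\Omega_\nu))$ with respect to $N(0,\theta(1+\eps^2)I)$. By convexity of relative entropy,
\begin{align*}
F(0)&\le\theta\log\frac1{\PP(\Omega_\nu)}+\E\Big[\tfrac12\|\pi_\Lambda u_0+g'\|^2-\frac{\|g'\|^2}{2(1+\eps^2)}\Big]\\
&\le\tfrac12\E\|u_0\|^2+\E\langle u_0,g'\rangle+o(1).
\end{align*}
The conditioned measure has bounded density, so $\E|\langle u_0,g'\rangle|\lesssim\sqrt\theta$. As $\E g=0$, this and \eqref{Fdot} prove (d). Since $|\E\langle f,w\rangle|\le\|f\|\sqrt{2F}$, parts (a) and (b) follow from \eqref{Fdot} and \eqref{modes}.

For (c), write $\bar u-w=\pi_K(g-\eps g_0)-(1-\pi_K)w$. This gives
\[
\int\E\|\bar u-w\|^2dt\lesssim\theta K^d+(\nu K^2)^{-1}\to0 .
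\]
Finally, use the last bound of \eqref{modes} for the modes below $K$, and $2F_i\le\E V_i^2$ for the others:
\[
\tfrac12\E\|w\|^2\le F\le\tfrac12\E\|\pi_KX\|^2+C\theta K^d\log(1/\eps)+\tfrac12K^{-2}\E\|\nabla V\|^2 .
\]
Both sides differ from $\frac12\E\|\bar u\|^2$ by $o(1)$ in $L^1(0,T)$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Proof of (i)}
We first show that the modes above $K$ exert no stress in the limit. Let $e\in\cH$ be a normalized real Fourier mode of wavenumber $k$. We claim that, uniformly in $e$,
\begin{equation}\label{stress}
\E\int_0^T|\langle Ju\otimes Ju-\bar u\otimes\bar u,\nabla e\rangle|\,dt\le o(1)\,|k|^2 .
\end{equation}
Up to a negligible term, $Ju=Jw+Jg$. Since $J\bar u=\bar u$ for small $\nu$, Lemma \ref{free}(c) controls $Jw\otimes Jw-\bar u\otimes\bar u$. The cross terms are at most $C|k|^2\|\nabla w\|\,\|A^{-1/2}g\|$. Their mean time integral is
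\[
\lesssim|k|^2(\theta\tr A^{-1}/\nu)^{1/2}\lesssim|k|^2(\theta\Lambda^{d-2}\log\Lambda/\nu)^{1/2}=o(1)|k|^2,
\]
because $\alpha<\alpha_3$. The Gaussian quadratic form $\langle Jg\otimes Jg,\nabla e\rangle$ has mean $\theta\int\Gamma:\nabla e=0$. Its variance is $\lesssim\theta^2N|k|^2=o(1)|k|^2$. This proves \eqref{stress}.

Define the residual
\[
\mathcal R(t)=u(t)-u_0+\int_0^t[\Ler\dv(\bar u\otimes\bar u)-f]\,ds .
\]
For $e\in H$, equation \eqref{llns} gives
\begin{align*}
\langle\mathcal R(t),e\rangle={}&\langle u(0)-u_0,e\rangle+\sqrt{2\nu\theta}\,|k|\langle W(t),e\rangle\\
&+\int_0^t\big[\langle Ju\otimes Ju,\nabla Je\rangle-\langle\bar u\otimes\bar u,\nabla e\rangle-\nu|k|^2\langle u,e\rangle\big]ds .
\end{align*}
Here $Je$ is a multiple of $e$, and equals $e$ for small $\nu$. By \eqref{stress} and Lemma \ref{free}, $\E\sup_t|\langle\mathcal R,e\rangle|$ is $\lesssim|k|^2$ and tends to zero for each fixed $e$. The same upper bound is immediate for $e\notin H$. Sum over $e$ with weight $|k|^{-d-3}$, taking $\Omega_\nu=\{\|u_0\|\le R\}$ with $R$ arbitrary. We obtain $\mathcal R\to0$ in $\mathcal X$, in probability.

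Lemma \ref{free}(a),(c) and \eqref{principle} give, for every interval $I$ and every $c>0$,
\begin{equation}\label{mass}
\PP\Big(\int_I\|\bar u\|^2dt>2C_R|I|+c,\ \|u_0\|\le R\Big)\to0 .
\end{equation}
We have $\|\Ler\dv(\bar u\otimes\bar u)\|_{H^{-d-2}}\lesssim\|\bar u\|^2$. Applying \eqref{mass} on finite partitions shows that $u-\mathcal R$ is bounded and asymptotically equicontinuous in $H^{-d-2}$, in probability. By the Arzel\`a--Ascoli criterion, $u^\nu$ is tight in $\mathcal X$. By \eqref{mass}, $\bar u^\nu\otimes\bar u^\nu$ is tight in $\mathcal M$.

Pass to a subsequence and use Skorokhod's representation. Then $(u_0^\nu,u^\nu,\bar u^\nu\otimes\bar u^\nu)\to(u_0,u,\sS)$ almost surely in $\cH\times\mathcal X\times\mathcal M$, where each $u_0^\nu$ has law $\mu$. Since $\mathcal R\to0$, we have $u(0)=u_0$. Also $\bar u^\nu\to u$ in $\mathcal X$ and weakly in $L^2([0,T]\times\T)$. Thus $\sR:=\sS-u\otimes u\ge0$.

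Apply \eqref{mass} to rational intervals. It shows that the time marginal of $\tr\sS$ has density at most $2C_R$ on the event $\{\|u_0\|<R\}$. Therefore $\sR=\sR_t\,dt$ with bounded mass, and $u\in L^\infty(0,T;\cH)\cap\mathcal X$ is weakly continuous in $\cH$. Passing to the limit in $\mathcal R$ gives \eqref{euler}.

\subsection{Proof of (ii)}
Let $0\le\psi\in C_c^1([0,T))$ and
\[
\Theta_\nu=-\tfrac12\psi(0)\|u_0\|^2-\int_0^T\big(\tfrac12\psi'\|\bar u\|^2+\psi\langle f,\bar u\rangle\big)dt .
\]
For every conditioning, Lemma \ref{free}(c),(d) gives
\[
\E\,\Theta_\nu\le\int\psi\,\big(\dot F-\E\langle f,w\rangle\big)\,dt+o(1)\le o(1).
\]
By \eqref{principle}, the positive part of $\Theta_\nu$ tends to zero in probability. So almost surely
\[
\psi(0)\mathcal E(0)+\int_0^T(\psi'\mathcal E+\psi\langle f,u\rangle)\,dt\ge0 .
\]
This holds simultaneously for a countable dense set of $\psi$, hence for all $\psi$. Letting $\psi$ approach the indicator of an interval proves (ii).

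\subsection{Proof of (iii)}
For fixed $M$ we have $\pi_M\bar u^\nu\to\pi_Mu$ strongly. Hence, almost surely,
\[
\int_0^T\|(1-\pi_M)\bar u^\nu\|^2dt\to\int_0^T\|(1-\pi_M)u\|^2dt+\tr\sR([0,T]\times\T).
\]
The first term on the right vanishes as $M\to\infty$. The equivalence follows.

\subsection{Proof of (iv)}
This is the relative energy argument of \cite{BDS}. Test \eqref{euler} with $U$, and combine the result with (ii) and the energy equality for $U$. The quantity $\mathcal E_U=\frac12\|u-U\|^2+\frac12\tr\sR_t(\T)$ then satisfies, for a.e.\ $t$,
\[
\mathcal E_U(t)\le-\int_0^t\!\!\int\nabla U:\big((u-U)\otimes(u-U)\,dx+d\sR_s\big)\,ds\le C\int_0^t\mathcal E_U\,ds .
\]
Gr\"onwall's lemma gives $\mathcal E_U=0$.

\subsection{Proof of (v)}
We shall compute the entropy of the degrees of freedom inside a cube. Band-limited fields cannot be supported in a cube, but all except about $\Lambda^{d-1}$ of the modes can be assigned to its inside or its outside. We use the following bound of Karnik, Romberg \& Davenport \cite[Theorem 1]{KRD}. For $0<\omega<\frac12$ and $0<s<\frac12$, the $n\times n$ matrix $\big(\frac{\sin2\pi\omega(i-j)}{\pi(i-j)}\big)$ has at most
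\begin{equation}\label{krd}
2\Big\lceil\frac1{\pi^2}\log(4n)\log\frac4{s(1-s)}\Big\rceil
\end{equation}
eigenvalues in $(s,1-s)$.

\begin{lemma}\label{split}
Fix a small cube $Q\subset\T$ and $\iota\in(0,\frac12)$, and put $\delta=\eps^4$. For small $\nu$ there is an orthogonal decomposition $H=H_{\rm in}\oplus H_*\oplus H_{\rm out}$ with the following properties.
\begin{enumerate}
\item[(a)] The functions $e,\nabla e,Je,\nabla Je$ are bounded by $\delta\|e\|$ outside $Q$ if $e\in H_{\rm in}$, and inside $Q$ if $e\in H_{\rm out}$.
\item[(b)] $\dim H_*\lesssim\Lambda^{d-1+\iota}$.
\item[(c)] Let $\gamma(x)^2=\theta\sum_e\big(|Je(x)|^2+\Lambda^{-2}|\nabla Je(x)|^2\big)$, summed over an orthonormal basis of $H_*$. For the smooth cutoff, $\|\gamma\|_{L^1}\lesssim\theta^{1/2}\Lambda^{d/2-1+2\iota}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distances are taken in the maximum norm. Put $\ell=\Lambda^{\iota-1}$. The kernel of a multiplier $\vartheta(D/\Lambda)$, $\vartheta\in C_c^\infty$, is $O(\nu^\infty)$ beyond distance $\ell$. So if $e$ has wavenumbers below $\Lambda$, then
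\begin{equation}\label{local}
(|e|+|\nabla e|+|Je|+|\nabla Je|)(x)\lesssim\Lambda^{d+1}\|e\|_{L^2(B(x,\ell))}+O(\nu^\infty)\|e\| .
\end{equation}
Let $Q_\pm$ be $Q$ with its faces moved outward or inward by $\ell$. Let $\mathsf T$ be the compression to $H$ of multiplication by $\frac12(1_{Q_-}+1_{Q_+})$. Put $\delta_1=\delta\Lambda^{-d-2}$. Define $H_{\rm out}$, $H_*$ and $H_{\rm in}$ as the spectral subspaces of $\mathsf T$ for $[0,\delta_1^2]$, $(\delta_1^2,1-\delta_1^2)$ and $[1-\delta_1^2,1]$.

(a) We have $\|e\|^2_{L^2(Q_+)}\le2\delta_1^2\|e\|^2$ on $H_{\rm out}$, and $\|e\|^2_{L^2(Q_-^c)}\le2\delta_1^2\|e\|^2$ on $H_{\rm in}$. Now apply \eqref{local}.

(b) Let $\mathcal S$ be the space of real scalar trigonometric polynomials with $|k|_\infty<\Lambda$, and let $n=\dim\mathcal S$. Then $N=(d-1)(n-1)$. Put $\delta_2=\delta_1\Lambda^{-d-2}$. For $O$ a cube or the complement of a cube, let $\mathcal S_0(O)$ and $\mathcal S_1(O)$ be the spectral subspaces of the compression of $1_O$ to $\mathcal S$, for $[0,\delta_2^2]$ and $[1-\delta_2^2,1]$ respectively.

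For a cube, this compression is unitarily equivalent to a tensor product of $d$ matrices of the type in \eqref{krd}. A product of their eigenvalues can lie in $(\delta_2^2,1-\delta_2^2)$ only if some factor lies in $(\delta_2^2/d,1-\delta_2^2/d)$. So there are $O(\Lambda^{d-1}\log^2\Lambda)$ such eigenvalues, and likewise for the complement. Since the trace is $n|O|$,
\[
\dim\mathcal S_1(O),\ \operatorname{codim}\mathcal S_0(O)=n|O|+O(\Lambda^{d-1}\log^2\Lambda).
\]

Take $O=Q_-$ or $O=Q_+^c$, and let $O'\subset O$ be obtained by moving the faces a further distance $\ell$ into $O$. Consider the mean-zero fields $e\in\mathcal S_1(O')^d$ with $\dv e\in\mathcal S_0(O)$. They form a space of dimension at least
\[
dn|O'|-n|O|-O(\Lambda^{d-1}\log^2\Lambda)\ge(d-1)n|O|-C\Lambda^{d-1+\iota}.
\]
For such $e$, \eqref{local} shows that $\dv e=O(\Lambda^{d+1}\delta_2)\|e\|$ outside $O$. Also $\|\dv e\|_{L^2(O)}\le\delta_2\|\dv e\|$. Thus
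\[
\|e-\Ler e\|\le\|\dv e\|\lesssim\Lambda^{d+1}\delta_2\|e\| .
\]
So $\Ler$ maps this space injectively into $H$, and $\|\Ler e\|_{L^2(O^c)}\le\delta_1\|\Ler e\|$. By the min-max principle, the dimension bound above holds for $H_{\rm in}$ with $O=Q_-$, and for $H_{\rm out}$ with $O=Q_+^c$. Adding the two bounds proves (b).

(c) Let $P_*$ be the projection onto $H_*$. Let $x$ be at distance $s\ge4\ell$ from $\partial Q$, and put $\lambda=\Lambda^\iota/s$. The field $\kappa\in H$ representing the functional $e\mapsto(Je)_j(x)$ is $\Ler J$ applied to a Dirac mass at $x$. Its part $\chi(D/\lambda)\kappa$ has norm $\lesssim\lambda^{d/2}$.

The remainder $\kappa'$ has a smooth symbol, supported in $|k|_\infty<\Lambda$, whose derivatives of order $i$ are $O(\lambda^{-i})$. Hence $\kappa'=O(\nu^\infty)$ outside $B(x,s/2)$. This ball lies inside $Q_-$ or outside $Q_+$. So either $\langle\kappa',(1-\mathsf T)\kappa'\rangle$ or $\langle\kappa',\mathsf T\kappa'\rangle$ is $O(\nu^\infty)$, and therefore $\|P_*\kappa'\|=O(\nu^\infty)$.

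The same argument applies to $\Lambda^{-1}\nabla Je(x)$. We obtain $\gamma(x)\lesssim\theta^{1/2}(\Lambda^\iota/s)^{d/2}$. Everywhere we have $\gamma\lesssim\theta^{1/2}\Lambda^{d/2}$. Integrating in $x$ gives $\|\gamma\|_{L^1}\lesssim\theta^{1/2}\Lambda^{d/2}\ell\log\Lambda$.
\end{proof}

Choose $\iota$ small in terms of $\alpha$ and $d$. By (b), $\|\gamma\|_{L^1}^2\le\|\gamma\|^2\lesssim\theta\Lambda^{d-1+\iota}$. We use this for the sharp cutoff and (c) for the smooth one. Our assumptions on $\alpha$ then give
\begin{equation}\label{small}
\theta\Lambda^{d+2\iota}\to0,\qquad\Lambda^{1+\iota}\|\gamma\|^2\to0,\qquad\Lambda^\iota\|\gamma\|_{L^1}\nu^{-1/2}\to0 .
\end{equation}
In particular $\gamma\le1$ for small $\nu$, and $\sup_t\E\|X\|^2\lesssim1$ by Lemma \ref{free}.

Take $Q$ centered at the origin and so small that $\phi(x)=\int\eta(y)1_{Q+y}(x)\,dy$ for a positive trigonometric polynomial $\eta$. This is possible because the Fourier coefficients of $1_Q/|Q|$ tend to $1$ as $Q$ shrinks. By \eqref{principle}, it suffices to prove for every conditioning that
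\begin{equation}\label{goal}
\int\eta(y)\int_0^T\psi(t)\,\E\int_{Q+y}q^\nu\,dx\,dt\,dy\ge-o(1).
\end{equation}
For each $y$ we use the translate by $y$ of the decomposition in Lemma \ref{split}. Until the last step we write $Q$ for $Q+y$ and $\gamma$ for $\gamma(\cdot-y)$. All estimates are uniform in $y$.

\medskip\noindent
{\it The local entropy.} Let $P_{\rm in},P_*,P_{\rm out}$ be the three projections. Let $\zeta$ be an independent centered Gaussian vector in $H_*$ with covariance $\theta P_*$. Set
\[
\tX=X+\zeta,\qquad Y=(P_{\rm in}+P_*)\tX,\qquad z=\E[Z\,|\,Y],\qquad z_*=P_*z,\qquad\hV=\E[V\,|\,Y].
\]
Applying \eqref{stein} to functions of $Y$ shows that $P_{\rm out}z=0$ and that $z$ is the score of $Y$. Comparing \eqref{stein} with Gaussian integration by parts in $\zeta$ gives
\begin{equation}\label{zstar}
\E[P_*Z\,|\,\tX]=\E[\zeta\,|\,\tX],\qquad\text{hence}\qquad z_*=\E[\zeta\,|\,Y].
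\end{equation}
This is the purpose of $\zeta$: it forces the score to be of thermal size on $H_*$. By Jensen's inequality, $J\zeta(x)$ and $Jz_*(x)$ have all moment norms $\lesssim\gamma(x)$. Their gradients have all moment norms $\lesssim\Lambda\gamma(x)$.

Write $\approx$ for equality up to errors coming from Lemma \ref{split}(a). Every field below has moment norms $O(\eps^{-1}\nu^{-C})$, and every expression is at most cubic. Since $\delta=\eps^4$, these errors are negligible. From $z=\E[X\,|\,Y]-\hV$ and \eqref{zstar} we get
\begin{equation}\label{inout}
Y\approx\tX\ \text{ and }\ z\approx Y-z_*-\hV\quad\text{in }Q,\qquad\qquad z\approx z_*\quad\text{outside }Q .
\end{equation}
The same relations hold after applying $\nabla$, $J$ or $\nabla J$.

Let $S_Y$ be the entropy of $Y$. Lemma \ref{entropy}, \eqref{drift} and $\E z=0$ give
\begin{equation}\label{balance}
\theta\dot S_Y=\mathcal L+\mathcal N+\mathcal C,
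\end{equation}
where
\[
\mathcal L=\nu\E\langle\nabla z,\nabla(z-X)\rangle,\qquad\mathcal N=\E\langle z,B(X)\rangle,\qquad\mathcal C=\sqrt\nu\,\E\langle A^{1/2}z,\varrho\rangle .
\]
The entropy $S_Y$ is at least that of $\eps(P_{\rm in}+P_*)g_0$. It is at most that of a Gaussian with the same second moment as $Y$. So $\theta|S_Y|\lesssim\theta N\log(1/\nu)\to0$, and integration by parts gives $\int\psi\,\theta\dot S_Y\,dt\to0$.

Next, $\E\|\nabla z\|^2\le\E\|\nabla Z\|^2\lesssim\E\|\nabla V\|^2+\Lambda^2$. Hence $\nu\int\E\|\nabla z\|^2dt\lesssim1/\nu$. By \eqref{drift}, $\int|\mathcal C|\,dt\lesssim(\theta/\nu)^{1/2}\to0$.

\medskip\noindent
{\it Estimate of $\mathcal L$.} Conditioning on $Y$ gives $\mathcal L=-\nu\E\langle\nabla z,\nabla\hV\rangle$. At points of $Q$, the independence of $\zeta$ and \eqref{stein} give
\[
\E[\nabla Y:\nabla\hV]=\E[\nabla Y:\nabla V]\approx\E[\nabla X:\nabla(X-Z)]=\E|\nabla X|^2-\theta\tr A .
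\]
Insert \eqref{inout} and drop the nonnegative term $\nu\E\int_Q|\nabla\hV|^2$. Up to a negligible error,
\begin{equation}\label{linear}
\mathcal L\ge-\E\int_Qq^\nu\,dx-\nu\,(\E\|\nabla\zeta\|^2)^{1/2}(\E\|\nabla V\|^2)^{1/2}.
\end{equation}
By Lemmas \ref{free}(b) and \ref{split}(b), the time integral of the last term is $\lesssim(\nu\Lambda\cdot\theta\Lambda^{d+\iota})^{1/2}$. This tends to zero because $\nu\Lambda\lesssim1$.

\medskip\noindent
{\it Estimate of $\mathcal N$.} Introduce the deterministic functions
\[
a(x,t)=1+\big(\E|JX|^2+\Lambda^{-2}\E|\nabla JX|^2\big)^{1/2},\qquad v(x,t)=\big(\E|\nabla JV|^2\big)^{1/2}.
\]
They do not depend on $y$. They satisfy $\sup_t\|a\|\lesssim1$ and $\int\|v\|^2dt\lesssim1/\nu$. We claim that, up to a negligible error,
\begin{equation}\label{flux}
|\mathcal N|\lesssim\Lambda^\iota\int\gamma\,a\,(v+\Lambda\gamma)\,dx .
\end{equation}
Put $\Xi=J\zeta\otimes JX+JX\otimes J\zeta+J\zeta\otimes J\zeta$. Then
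\[
\mathcal N=-\int\E[\nabla Jz:\Xi]\,dx-\int\E[Jz\cdot(J\tX\cdot\nabla J\tX)]\,dx .
\]
We bound each integrand pointwise. By independence, $(\E|\Xi|^2)^{1/2}\lesssim\gamma a$.

\emph{First integrand, outside $Q$.} Here $z\approx z_*$, which gives the bound $C\Lambda\gamma^2a$.

\emph{First integrand, inside $Q$.} Here $z\approx X+\zeta-z_*-\hV$. The last three terms contribute at most $C\gamma a(\Lambda\gamma+v)$. Since $\zeta$ is centered and independent of $X$, the first term contributes $\E[\nabla JX:J\zeta\otimes J\zeta]$, which is $O(\Lambda a\gamma^2)$.

\emph{Second integrand, inside $Q$.} We may replace $\tX$ by $Y$, then $z$ by $Z$, and then $Y$ by $\tX$ again. By \eqref{stein} and \eqref{liouville},
\[
\E[JZ\cdot(J\tX\cdot\nabla J\tX)]=\theta\,\E\sum_eJe\cdot\big(Je\cdot\nabla J\tX+J\tX\cdot\nabla Je\big)=0 .
\]

\emph{Second integrand, outside $Q$.} Replace $z$ by $z_*$. In the differentiated factor write
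\[
\tX=V+Z+\zeta\approx V+P_*Z+P_{\rm out}Z+\zeta .
\]
The other two factors are functions of $\tX$, so by \eqref{zstar} we may replace $P_*Z$ by $\zeta$. The variable $z_*$ does not depend on $P_{\rm out}X$, and it has mean zero. Hence \eqref{stein}, with $e$ running over a basis of $H_{\rm out}$, gives
\[
\E[Jz_*\cdot(J\tX\cdot\nabla JP_{\rm out}Z)]=\theta\sum_e\E[Jz_*]\cdot(Je\cdot\nabla Je)=0 .
\]
What remains is $\E[Jz_*\cdot(J\tX\cdot\nabla J(V+2\zeta))]$. The event $|Jz_*|>\Lambda^\iota\gamma$ has probability $O(\nu^\infty)$, and the moment norms of $J\tX$ are $O(\nu^{-C})$. So
\[
\big(\E|Jz_*|^2|J\tX|^2\big)^{1/2}\lesssim\Lambda^\iota\gamma a .
\]
The Cauchy--Schwarz inequality now gives the bound $C\Lambda^\iota\gamma a(v+\Lambda\gamma)$. This proves \eqref{flux}.

\medskip\noindent
{\it Averaging over the position of the cube.} In \eqref{flux}, only $\gamma=\gamma(x-y)$ depends on $y$. Therefore, by \eqref{small},
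\begin{align*}
\int\!\!\int_0^T\Lambda^\iota\int\gamma a(v+\Lambda\gamma)\,dx\,dt\,dy&=\Lambda^\iota\|\gamma\|_{L^1}\iint av+\Lambda^{1+\iota}\|\gamma\|^2\iint a\\
&\lesssim\Lambda^\iota\|\gamma\|_{L^1}\nu^{-1/2}+\Lambda^{1+\iota}\|\gamma\|^2\to0 .
\end{align*}
Multiply \eqref{balance} by $\eta(y)\psi(t)$ and integrate. Together with \eqref{linear} and \eqref{flux}, this gives \eqref{goal}.

\subsection{Proof of (vi)}
By tightness, we may assume in Skorokhod's representation that $u^\nu\to u$ also in $L^3([0,T]\times\T)$, almost surely. Then $Ju^\nu\to u$ in $L^3$, $\mathsf p(Ju^\nu)\to\mathsf p(u)$ in $L^{3/2}$, and $\sR=0$. Since $\theta N\to0$, we also have $u^\nu(0)\to u_0$ in $L^2$, in probability.

Let $\phi,\psi$ be as in (v), with $\psi(T)=0$. For a smooth divergence-free field $v$,
\[
\int v\otimes v:\nabla\Ler(\phi v)=\int\big(\tfrac12|v|^2+\mathsf p(v)\big)v\cdot\nabla\phi .
\]
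Apply It\^o's formula to $\frac12\psi\int\phi|u^\nu|^2$, and write $J(\phi u)=\phi Ju+[J,\phi]u$. With $u=u^\nu$ in the next two displays, we obtain
\begin{align*}
\iint\psi\phi\,q^\nu={}&\tfrac12\psi(0)\int\phi|u(0)|^2+\iint\tfrac12|u|^2(\psi'\phi+\nu\psi\Delta\phi)+\iint\psi\phi\,u\cdot\pi_\Lambda f\\
&+\iint\psi\big(\tfrac12|Ju|^2+\mathsf p(Ju)\big)Ju\cdot\nabla\phi+\mathcal T^\nu+M^\nu ,
\end{align*}
where $M^\nu$ is a stochastic integral and
\begin{equation}\label{trunc}
\mathcal T^\nu=\iint\psi\;Ju\otimes Ju:\nabla\Ler[J,\phi]u .
\end{equation}
The quadratic variation of $M^\nu$ is $\lesssim\nu\theta\Lambda^2\int\|u^\nu\|^2dt$, so $M^\nu\to0$ in probability. Consequently
\[
\iint\psi\phi\,q^\nu-\mathcal T^\nu\to\mathcal D(\psi\phi)\quad\text{in probability.}
\]

It remains to show that $\mathcal T^\nu\to0$. For the smooth cutoff, $\nabla[J,e^{il\cdot x}]$ is $e^{il\cdot x}$ times the Fourier multiplier
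\[
i(k+l)\big[\chi((k+l)/\Lambda)-\chi(k/\Lambda)\big].
\]
As a function of $k/\Lambda$, this symbol is bounded in $C_c^\infty$. It vanishes for each fixed $k$ once $\nu$ is small. Thus the operators $\nabla\Ler[J,\phi]$ are uniformly bounded on $L^3$ and tend strongly to zero. Since $u^\nu$ converges in $L^3$, we get $\mathcal T^\nu\to0$.

For the sharp cutoff, let $\phi$ have wavenumbers $|l|_\infty\le m$. Then
\[
[J,\phi]u^\nu=-(1-\pi_\Lambda)(\phi\,\pi^{(m)}u^\nu),
\]
and this field lies in the range of $\pi^{(m)}$. Hence $|\mathcal T^\nu|$ is at most a constant times the expression in \eqref{shell}, which tends to zero.

Now (v) gives $\mathcal D(\psi\phi)\ge0$ almost surely. This holds simultaneously for a countable dense family of pairs $(\psi,\phi)$. Every nonnegative test function is a $C^1$ limit of finite sums of such products: convolve it in $x$ with a Fej\'er kernel plus a small positive constant, and take Riemann sums. This proves \eqref{lei} and completes the proof of Theorem \ref{main}. \qed

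\subsection{Proof of the corollary}
Proposition \ref{range} gives $\alpha<\alpha_2$, so Theorem \ref{main}(i)--(iii) applies to both kinds of data. For $2\le s\le p$,
\[
\|(1-\pi_M)u\|_{L^s}\lesssim M^{-\sigma}\|u\|_{B^\sigma_{p,\infty}} .
\]
Taking $s=2$ gives \eqref{inertial}. If $p,r\ge3$, take $s=3$. Since each $\pi_Mu^\nu$ is tight by (i), we obtain tightness in $L^3([0,T]\times\T)$. Case (a) then follows from (vi).

Next, $\frac{3d+2}{4(d+2\sigma)}<\alpha_1$ exactly when $\sigma>\frac{d-2}{6d-4}$. So Proposition \ref{range} and (vi) give case (b).

In case (c) we have $\sigma>\frac16>\frac{d-2}{6d-4}$. Moreover,
\[
\|\pi^{(m)}(u\otimes u)\|\lesssim\Lambda^{-\sigma}\|u\otimes u\|_{B^\sigma_{2,\infty}}\lesssim\Lambda^{-\sigma}\|u\|_{B^\sigma_{4,\infty}}^2 .
\]
By the Cauchy--Schwarz inequality in time, the expression in \eqref{shell} is at most a constant times
\[
\Lambda^{1-\sigma}\,\|\pi^{(m)}u^\nu\|_{L^2L^2}\,\|u^\nu\|^2_{L^4B^\sigma_{4,\infty}} .
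\]
The last factor is bounded in probability by \eqref{besov}, and the rest tends to zero in probability. So (c) reduces to (b). \qed

\end{document}
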